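\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DU}{\mathsf{P}^{\vee}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sym}{Sym}

\title{Higher Order Random Walks Beyond the Product Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alev and Lau bounded the spectral gap of the down-up walk on a simplicial complex by a product of the spectral gaps of its links. We improve their bound in its two standard regimes, with no further hypothesis. Under $\eta$-spectral independence, we lower the exponent in the relaxation time $O(n^{1+\eta})$ for every non-integer $\eta$, and we construct complexes that nearly attain the new exponent. For example, at $\eta=1/2$ the optimal exponent is not $1.5$ but lies between $1.411$ and $1.415$. For $\gamma$-local-spectral expanders, we show that the smallest possible gap is $(\gamma+\frac1n)(1-\gamma)^{n-1}$ up to an absolute constant.
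\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a pure simplicial complex whose maximal faces, or facets, have $n$ elements, and let $\Pi$ be a probability distribution on the facets. We study the following Markov chain \cite{KM17,DK17,KO18}.
\begin{itemize}
\item \textsc{Down-Up Walk}: Discard a uniformly random element of the current facet. Then draw a new facet from $\Pi$, conditioned on containing the $n-1$ elements that were kept.
\end{itemize}
We write $\DU_n$ for its transition matrix and $\gap(\DU_n)=1-\lambda_2(\DU_n)$ for its spectral gap.\footnote{We index faces by cardinality, so our subscripts exceed those of \cite{AL20} by one. Formal definitions are in Section~\ref{sec:prelim}.} Glauber dynamics and the basis exchange walk of a matroid are both of this form. We ask how small the gap can be when the links of $X$ are good expanders.

\subsubsection*{Local Spectral Expansion and Spectral Independence}

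Every face with at most $n-2$ elements has a link, and the vertices and edges of the link form a weighted graph. Let $\gamma_j$ be the maximum, over faces with $j$ elements, of the second eigenvalue of the random walk on this graph. Two assumptions on these numbers are in common use. The first comes from high-dimensional expanders and the second from sampling.

\begin{definition}[\cite{KO18,ALO20}]\label{d:local}
The complex $(X,\Pi)$ is a \emph{$\gamma$-local-spectral expander} if $\gamma_j\le\gamma$ for $0\le j\le n-2$. It is \emph{$\eta$-spectrally independent} if $\gamma_j\le\frac{\eta}{n-j-1}$ for $0\le j\le n-2$. It is \emph{$(\eta,\theta)$-spectrally independent} if, in addition, $\gamma_j\le\theta$ for all $j$.
\end{definition}

The parameter $\theta<1$ is needed because, for $\eta\ge1$, spectral independence alone allows the smallest links to be disconnected.

\subsubsection*{Alev-Lau Theorem}

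Improving on Kaufman and Oppenheim \cite{KO18}, Alev and Lau proved the following product bound.

\begin{theorem}[\cite{AL20}]\label{t:AL}
For every pure weighted simplicial complex with facets of size $n$,
\[
\gap(\DU_n)\ \ge\ \frac1n\prod_{j=0}^{n-2}(1-\gamma_j).
\]
\end{theorem}

This gives a gap of $\Omega_{\eta,\theta}(n^{-(1+\eta)})$ under $(\eta,\theta)$-spectral independence, and a gap of at least $\frac1n(1-\gamma)^{n-1}$ for $\gamma$-local-spectral expanders. To our knowledge, these have remained the best bounds under these hypotheses. Stronger conclusions have required additional structure (see Section~\ref{ss:related}).

\subsection{Main Results}

Throughout the paper, given $\eta\ge0$, we write
\[
1+\eta=\ell+\tau,\qquad\text{where $\ell\ge1$ is an integer and $0\le\tau<1$.}
\]
Our first result improves Theorem~\ref{t:AL} by a power of $n$ whenever $\tau\neq0$.

\begin{theorem}\label{t:main}
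Let $\eta\ge0$ and $\theta<1$, and define
\[
\alpha_+(\eta):=\tau-\tfrac12+\sqrt{\big(\ell+\tfrac12\big)^2-\tau(1-\tau)}\ \le\ 1+\eta-\frac{\tau(1-\tau)}{2\ell+1}.
\]
There is $c=c(\eta,\theta)>0$ such that every $(\eta,\theta)$-spectrally independent complex satisfies
\[
\gap(\DU_n)\ \ge\ c\cdot n^{-\alpha_+(\eta)}.
\]
\end{theorem}

Our second result shows that there is little room to lower this exponent further.

\begin{theorem}\label{t:lower}
Let $\eta>0$ and $\theta>0$. Let $\phi_1\le\phi_2\le\phi_3$ be the angles of the triangle with side lengths $\sqrt{\ell}\le\sqrt{1+\eta}\le\sqrt{\ell+1}$, and define
\[
\alpha_-(\eta):=\ell+\frac{\phi_2-\phi_1}{\phi_3-\phi_1}.
\]
For every $\alpha<\alpha_-(\eta)$ there is a constant $K$ such that, for every $n\ge2$, some finite $n$-partite $(\eta,\theta)$-spectrally independent complex has $\gap(\DU_n)\le K\cdot n^{-\alpha}$.
\end{theorem}

For local spectral expanders we determine the worst case for all $n$ and $\gamma$, up to a constant factor.

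\begin{theorem}\label{t:uniform}
Let $n\ge2$ and $0\le\gamma<1$. Every $\gamma$-local-spectral expander satisfies
\[
\gap(\DU_n)\ \ge\ \frac1{30}\Big(\gamma+\frac1n\Big)(1-\gamma)^{n-1},
\]
and some $\gamma$-local-spectral expander satisfies $\gap(\DU_n)\le(\gamma+\frac1n)(1-\gamma)^{n-1}$.
\end{theorem}

We make a few comments on these statements.
\begin{enumerate}
\item If $\eta$ is an integer then $\alpha_-=\alpha_+=1+\eta$. So the exponent given by Theorem~\ref{t:AL} is optimal if and only if $\eta$ is an integer. (For $\eta=0$, product measures have gap $1/n$.)

\item For non-integer $\eta$ the two exponents do not coincide, and we leave the exact optimal exponent open. They are close, as the table shows. As $\eta\to0$ we have $\alpha_+=1+\frac23\eta+O(\eta^2)$ and $\alpha_-=1+\frac2\pi\eta+O(\eta^2)$.
\begin{center}
\begin{tabular}{l|ccccc}
$\eta$ & $0.1$ & $0.25$ & $0.5$ & $0.75$ & $1.5$\\ \hline
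$1+\eta$ (Theorem~\ref{t:AL}) & $1.1$ & $1.25$ & $1.5$ & $1.75$ & $2.5$\\
$\alpha_+$ (Theorem~\ref{t:main}) & $1.0697$ & $1.1861$ & $1.4142$ & $1.6861$ & $2.4495$\\
$\alpha_-$ (Theorem~\ref{t:lower}) & $1.0676$ & $1.1832$ & $1.4116$ & $1.6835$ & $2.4490$
\end{tabular}
\end{center}

\item Integers enter for the following reason. We view the conditional expectation of a test function as a vector-valued function of the set of revealed coordinates. Its Fourier degrees $r$ are integers, and so $(r-\ell)(r-\ell-1)\ge0$. This yields a second-order differential inequality, whereas Theorem~\ref{t:AL} comes from a first-order recursion.

\item Theorem~\ref{t:uniform} gains a factor of order $\gamma n$ over Theorem~\ref{t:AL}, and it shows that the factor $(1-\gamma)^{n-1}$ is unavoidable. The inequalities behind both improvements hold for arbitrary sequences $\gamma_0,\dots,\gamma_{n-2}$; see Theorem~\ref{thm:profile} and Lemma~\ref{lem:key}. We do not claim that they are optimal for every sequence.
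\end{enumerate}

\subsection{Applications}

\subsubsection{Glauber Dynamics}

Glauber dynamics on $n$ variables is the down-up walk of an $n$-partite complex. Theorem~\ref{t:main} therefore replaces the relaxation time $O(n^{1+\eta})$ of \cite{ALO20} by $O(n^{\alpha_+(\eta)})$, for arbitrary alphabets and interactions. In the other direction, linear relaxation time is known to imply spectral independence \cite{AJKPV24}. Since $\alpha_-(\eta)>1$ for all $\eta>0$, Theorem~\ref{t:lower} shows that the converse fails by a power of $n$, however small the constant $\eta>0$ is.

\subsubsection{Longer Random Walks}

A $\kappa$-fractionally log-concave distribution is $(1/\kappa-1)$-spectrally independent. Alimohammadi, Anari, Shiragur and Vuong \cite{AASV21} used this to obtain a gap of $\Omega(n^{-1/\kappa})$ for the walk that resamples $\lceil1/\kappa\rceil$ elements in each step. Theorem~\ref{thm:block} improves the gap to $\Omega(n^{-\alpha_+(1/\kappa-1)})$, which is polynomially larger unless $1/\kappa$ is an integer.

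\subsubsection{Combinatorial High Dimensional Expanders}

The complexes of Liu, Mohanty and Yang \cite{LMY20} have $\gamma_j\le\frac12$ for $j\ge1$ and $\gamma_0\le1-\varepsilon$, where $\varepsilon$ is proportional to the spectral gap of a base graph. Theorem~\ref{t:AL} gives a gap of $\Omega(\varepsilon2^{-k}/k)$ for the down-up walk on faces of size $k$. Corollary~\ref{cor:LMY} removes the factor $1/k$.

\subsection{Related Work}\label{ss:related}

\subsubsection*{Local-to-Global Theorems}

Guo and Mousa \cite{GM20} and Chen, Liu and Vigoda \cite{CLV21} gave a different local-to-global recursion, which also applies to entropy. For the spectral gap, it is shown in \cite{GM20} that this recursion never beats Theorem~\ref{t:AL} on sequences consistent with the trickling down theorem. Other proofs and extensions of the product bound appear in \cite{CE22,AR24,Hay26}.

A gap of order $1/n$ is known under additional assumptions. These include bounded degree and bounded marginals \cite{CLV21}, spectral independence under external fields together with a gap at small fields \cite{CFYZ21}, and strong conditions on the links of codimension two \cite{CL26}. See \cite{CSV23,Liu23} for accounts of the area.

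\subsubsection*{Slowly Mixing Examples}

That a polynomial loss can occur at an integer value of $\eta$ is not new. For instance, \cite{AJKPV21} observes that the quadratic bound for the two-step walk on $\frac12$-fractionally log-concave distributions is tight. Our example for Theorem~\ref{t:uniform} is built from the erasure channel, whose extremal role in data processing inequalities is well known \cite{PW17}. The last step in the proof of Theorem~\ref{t:lower} combines additive secret sharing with the inner product extractor of Chor and Goldreich \cite{CG88}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial Complexes and Links}

A weighted complex $(X,\Pi)$ consists of a finite downward closed family $X$ whose facets all have $n\ge2$ elements, and a probability distribution $\Pi$ of full support on the facets. We assume that there are at least two facets. The faces with $k$ elements form the set $X(k)$.

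Draw a facet from $\Pi$ and list its elements in uniformly random order as $x_1,\dots,x_n$. This sequence is exchangeable. Norms and inner products of functions of the sequence are taken in $L^2$. For $S\subseteq[n]$, let $\E_S$ denote conditional expectation given $x_S=(x_i)_{i\in S}$. We abbreviate $S\cup\{i\}$ to $S+i$.

Let $|S|=j\le n-2$ and let $i,i'\notin S$ be distinct. Given $x_S$, the conditional law of $(x_i,x_{i'})$ is symmetric, and it defines the edge weights of the graph of the link of the face $\{x_s:s\in S\}$. The number $\gamma_j$ is the largest second eigenvalue of the random walks on these graphs. Averaging the variational formula for the second eigenvalue over $x_S$ gives the following form of Garland's method.

\begin{fact}\label{f:garland}
Let $|S|=j\le n-2$, and let $u_i=u(x_S,x_i)$ for $i\notin S$, where $\E_Su_i=0$. Then $\langle u_i,u_{i'}\rangle\le\gamma_j\|u_i\|^2$ for $i\ne i'$. Hence, with $N=n-j$,
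\[
\Big\|\frac1N\sum_{i\notin S}u_i\Big\|^2\le\frac{1+(N-1)\gamma_j}{N}\,\|u_i\|^2 .
\]
\end{fact}

\subsection{Higher Order Random Walks}

For $h:X(k)\to\R$ and a $k$-set $A\subseteq[n]$, write $h_A=h(\{x_i:i\in A\})$. The down-up walk $\DU_k$ on $X(k)$ has spectral gap
\[
\gap(\DU_k)=\min_{h\text{ non-constant}}\frac{\|h_{[k]}-\E_{[k-1]}h_{[k]}\|^2}{\Var(h_{[k]})}.
\]
We will use the induction step in the proof of Theorem~\ref{t:AL}.

\begin{lemma}[{\cite[Section 3.1]{AL20}}]\label{lem:ALstep}
For $1\le k\le n-1$, we have $\gap(\DU_{k+1})\ge\frac{k}{k+1}(1-\gamma_{k-1})\gap(\DU_k)$.
\end{lemma}

We identify a function $f:X(n)\to\R$ with the random variable $f(\{x_1,\dots,x_n\})$, and put
\begin{equation}\label{eq:mN}
m_N=\|f-\E_Sf\|^2\quad\text{for }|S|=n-N,\qquad\qquad\Delta_N=m_N-m_{N-1}\ge0 .
\end{equation}
By exchangeability $m_N$ does not depend on the choice of $S$. We have $m_0=0$ and $m_n=\Var(f)$. The longer walk $\DU_{n,n-N}$, which discards $N$ random elements and resamples them jointly, has gap $\min_fm_N/m_n$. The next lemma is known (see \cite{CE22,AR24}), and we include its short proof.

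\begin{lemma}\label{lem:first}
For $2\le N\le n$, we have $N\Delta_N\le(1+(N-1)\gamma_{n-N})\,m_N$. Equivalently, $\frac{m_{N-1}}{N-1}\ge(1-\gamma_{n-N})\frac{m_N}{N}$.
\end{lemma}
\begin{proof}
Let $|S|=n-N$ and $u_i=\E_{S+i}f-\E_Sf$. Then $\Delta_N=\|u_i\|^2=\langle f-\E_Sf,u_i\rangle$ for each $i\notin S$. Average over $i$, and apply Cauchy-Schwarz and Fact~\ref{f:garland}.
\end{proof}

\subsection{Partite Complexes}\label{ss:partite}

For random variables $(y_i)_{i\in T}$ with $|T|=N\ge2$, define their \emph{local eigenvalue} to be the least $\gamma\ge0$ such that
\begin{equation}\label{eq:local}
\sum_{i\ne i'}\Cov\big(u_i(y_i),u_{i'}(y_{i'})\big)\le\gamma\,(N-1)\sum_i\Var\big(u_i(y_i)\big)
\end{equation}
for all square-integrable functions $u_i$. Sums over $i\neq i'$ are always over ordered pairs.

A random vector $(\xi_1,\dots,\xi_n)$ with finitely many values defines an $n$-partite complex whose facets are the sets $\{(i,\xi_i):i\in[n]\}$. A face fixes the value of $\xi_S$ for some $S\subseteq[n]$. In its link, the functions that are constant on each part account for the eigenvalues $1$ and $-\frac1{n-|S|-1}$. Their orthogonal complement consists of the functions with mean zero on each part. So the second eigenvalue of the link is at most the local eigenvalue of $(\xi_i)_{i\notin S}$ given $\xi_S$. The down-up walk is Glauber dynamics, and
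\begin{equation}\label{eq:glauber}
\gap(\DU_n)=\min_f\ \frac{\frac1n\sum_i\E\Var(f\mid\xi_{[n]\setminus\{i\}})}{\Var(f)}.
\end{equation}

\subsection{Fourier and Hermite Expansions}

Let $F$ be a function from subsets of $[n]$ to a Euclidean space, and let $\partial_iF(T)=F(T\cup\{i\})-F(T\setminus\{i\})$. Let $T$ contain each element independently with probability $p\in(0,1)$, and let $q=1-p$. Expand $F=\sum_A\widehat F_A\prod_{i\in A}\chi_i$ in the orthonormal basis given by $\chi_i=(\mathbf 1[i\in T]-p)/\sqrt{pq}$, and put $W_r=\sum_{|A|=r}\|\widehat F_A\|^2$ (see \cite[Chapter 8]{OD14}).

\begin{fact}\label{f:fourier}
We have $\sum_rW_r=\E\|F(T)\|^2$, and
\[
\sum_rrW_r=q\,\E\sum_{i\in T}\|\partial_iF(T)\|^2,\qquad
\sum_rr(r-1)W_r=q^2\,\E\sum_{i\ne i'\in T}\|\partial_i\partial_{i'}F(T)\|^2 .
\]
\end{fact}

This follows from Parseval's identity, since $\partial_i\chi_i=1/\sqrt{pq}$ and $\partial_iF(T)$ does not depend on whether $i\in T$. We also need Mehler's formula (see \cite{Jan97}).

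\begin{fact}\label{f:mehler}
Let $y,y'$ be jointly Gaussian standard vectors in $\R^d$ with $\E[y\,y'^{\top}]=\mathrm{diag}(a_1,\dots,a_d)$. The orthonormal Hermite basis $(H_k)_{k\in\mathbb Z_{\ge0}^d}$ satisfies $\E[H_k(y)H_{k'}(y')]=\mathbf 1[k=k']\prod_sa_s^{k_s}$.
\end{fact}

\section{Lower Bounds on the Spectral Gap}\label{sec:bounds}

We prove Theorem~\ref{t:main} in a form that applies to longer walks and does not involve $\theta$.

\begin{theorem}\label{thm:block}
Let $(X,\Pi)$ be $\eta$-spectrally independent, with $1+\eta=\ell+\tau$ and $n\ge\ell$. Then
\[
\gap(\DU_{n,n-\ell})\ \ge\ \frac{1-\tau}{8}\,e^{-3(\ell+1)/2}\cdot n^{-\alpha_+(\eta)} .
\]
\end{theorem}

If all $\gamma_j\le\theta$, then Lemma~\ref{lem:first} gives $m_1\ge(1-\theta)^{\ell-1}m_\ell/\ell$. So Theorem~\ref{thm:block} implies Theorem~\ref{t:main} for $n\ge\ell$, and the finitely many smaller $n$ are covered by Theorem~\ref{t:AL}.

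The lower bound in Theorem~\ref{t:uniform} is a special case of the following bound for arbitrary sequences.

\begin{theorem}\label{thm:profile}
Suppose $\gamma_j\le\bar\gamma_j$ for all $j$, where $\bar\gamma_j\in[0,1)$. Put $\Gamma_j=\prod_{i=0}^{j-1}(1-\bar\gamma_i)$ and $\Lambda_j=\frac{n-j}{n}\Gamma_j$, and let $c_j=1-\Lambda_j/\Lambda_{j-1}$. Then for every $1\le k\le n-1$,
\[
\gap(\DU_n)\ \ge\ \frac kn\cdot\frac{\Gamma_{n-1}}{\Gamma_{k-1}}\cdot\frac1{k+B_k^2},
\qquad\text{where}\quad
B_k=\frac1{\sqrt{\Lambda_{k-1}}}+\sum_{j=1}^{k-1}\sqrt{\frac{c_j}{\Lambda_j}} .
\]
\end{theorem}

We first derive two consequences of Theorem~\ref{thm:profile}.

\begin{corollary}\label{cor:uniform}
For $0\le\gamma<1$, every $\gamma$-local-spectral expander has $\gap(\DU_n)\ge\frac1{30}(\gamma+\frac1n)(1-\gamma)^{n-1}$.
\end{corollary}
\begin{proof}
If $\gamma<20/n$, this follows from Theorem~\ref{t:AL}. Otherwise take $\bar\gamma_j=\gamma$ and $k=\lceil n/2\rceil$. For $1\le j\le k-1$ we have $c_j\le\gamma+\frac1{n-j+1}\le1.1\gamma$ and $\Lambda_{k-1}\le(1-\gamma)^{k-1-j}\Lambda_j$. Summing a geometric series,
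\[
B_k\le\frac1{\sqrt{\Lambda_{k-1}}}\Big(1+\sqrt{1.1\gamma}\cdot\frac{1+\sqrt{1-\gamma}}{\gamma}\Big)\le(1+\sqrt2)\sqrt{\frac{1.1}{\gamma\Lambda_{k-1}}},
\]
where we used $\sqrt\gamma+\sqrt{1-\gamma}\le\sqrt2$. Since $\Lambda_{k-1}\ge\frac12(1-\gamma)^{k-1}$ and $k\gamma(1-\gamma)^{k-1}\le1$, we obtain $k+B_k^2\le14/(\gamma(1-\gamma)^{k-1})$. Therefore $\gap(\DU_n)\ge\gamma(1-\gamma)^{n-1}/28$. Finally, $\gamma\ge\frac{20}{21}(\gamma+\frac1n)$.
\end{proof}

\begin{corollary}\label{cor:LMY}
If $\gamma_0\le1-\varepsilon$ for some $\varepsilon\in(0,1]$, and $\gamma_j\le\frac12$ for $j\ge1$, then $\gap(\DU_k)=\Omega(\varepsilon2^{-k})$ for $2\le k\le n$.
\end{corollary}
\begin{proof}
Deleting all faces above a given size does not change the remaining link graphs, so it suffices to treat the top walk $\DU_n$. Apply Theorem~\ref{thm:profile} with $\bar\gamma_0=1-\varepsilon$, $\bar\gamma_j=\frac12$ for $j\geq1$, and $k=\lceil n/2\rceil$. From $j=1$ onwards, $1/\Lambda_j$ at least doubles at each step. Hence $k+B_k^2=O(1/\Gamma_{k-1})$, and the gap is $\Omega(\Gamma_{n-1})$.
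\end{proof}

Theorem~\ref{thm:block} is proved in Section~\ref{ss:block} and Theorem~\ref{thm:profile} in Section~\ref{ss:profile}. The two proofs are independent.

\subsection{Proof of Theorem~\ref{thm:block}}\label{ss:block}

Fix a non-constant $f:X(n)\to\R$, and define $m_N$ and $\Delta_N$ by \eqref{eq:mN}. For $p\in(0,1]$, let $N$ be a binomial random variable with parameters $n$ and $p$, and set $m(p)=\E[m_N]$. This is a polynomial in $p$, it is positive on $(0,1]$, and $m(1)=m_n$. Differentiating gives
\begin{equation}\label{eq:derivatives}
p\,m'(p)=\E[N\Delta_N],\qquad p^2m''(p)=\E[N(N-1)(\Delta_N-\Delta_{N-1})].
\end{equation}
Here and below, a term with a vanishing factor $N$ or $N-1$ is read as zero. The main step is the following inequality, which holds in every complex.

\begin{lemma}\label{lem:key}
For every integer $\ell$ and every $p\in(0,1)$, with $q=1-p$,
\[
q^2\Big(2\,\E[N(N-1)\gamma_{n-N}\Delta_N]-p^2m''(p)\Big)-2\ell q\,p\,m'(p)+\ell(\ell+1)\,m(p)\ \ge\ 0 .
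\]
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:block} from Lemma~\ref{lem:key}]
Let $a(p)=p\,m'(p)/m(p)\ge0$ be the growth exponent of $m$ at $p$. The plan is to bound $a(p)$ and then integrate from $p=1/n$ to $p=1$.

By Lemma~\ref{lem:first} and spectral independence, $N\Delta_N\le(\ell+\tau)m_N$ for all $N\ge1$. This has two consequences. First, $a(p)\le\ell+\tau$ for all $p$. Second, for $N>\ell$,
\begin{equation}\label{eq:small}
m_N\le m_\ell\prod_{i=\ell+1}^N\frac{i}{i-\ell-\tau}\le\frac{m_\ell}{1-\tau}\cdot\frac{N!}{(N-\ell-1)!}.
\end{equation}
In particular $m_\ell>0$. The limit of $a(p)$ as $p\to0$ is the least $N$ with $m_N>0$, so it is at most $\ell$.

Spectral independence also gives $\E[N(N-1)\gamma_{n-N}\Delta_N]\le\eta\,p\,m'(p)$. Substitute this into Lemma~\ref{lem:key}, divide by $q^2m$, and use $p^2m''/m=pa'+a^2-a$. We obtain
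\[
pa'\le-a^2+(2\eta+1)a-\frac{2\ell a}{q}+\frac{\ell(\ell+1)}{q^2}.
\]
For $p\le\frac12$ we have $q^{-1}\ge1$ and $q^{-2}\le1+6p$. Since $2\eta+1-2\ell=2\tau-1$, it follows that
\[
pa'\le-\big(a^2-(2\tau-1)a-\ell(\ell+1)\big)+6\ell(\ell+1)p .
\]
The positive root of the quadratic in parentheses is $\alpha:=\alpha_+(\eta)$. The quadratic equals $-2\tau\ell\le0$ at $a=\ell$, so $\alpha\ge\ell$. Factoring,
\[
pa'\le-(a-\alpha)\Big(a+\frac{\ell(\ell+1)}{\alpha}\Big)+6\ell(\ell+1)p .
\]
When $a\ge\alpha$, the second factor is at least $2\sqrt{\ell(\ell+1)}\ge2\ell$. So $a'(p)\le0$ at every $p\le\frac12$ where $a(p)>\alpha+3(\ell+1)p$. Thus the function $a(p)-\alpha-3(\ell+1)p$ has a non-positive limit at $0$ and is decreasing wherever it is positive. We conclude that
\[
a(p)\le\alpha+3(\ell+1)p\qquad\text{for }0<p\le\tfrac12 .
\]
Using this on $[\frac1n,\frac12]$, and $a\le\ell+\tau\le\alpha+1$ on $[\frac12,1]$, we get
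\[
\log\frac{m_n}{m(1/n)}=\int_{1/n}^1\frac{a(p)}{p}\,dp\le\alpha\log n+\frac{3(\ell+1)}2+\log2 .
\]
When $p=1/n$, the binomial variable takes the value $N$ with probability at most $1/N!$. So \eqref{eq:small} gives $m(1/n)\le m_\ell\,(1+\frac{e}{1-\tau})\le\frac{4}{1-\tau}m_\ell$. Combining the last two bounds gives the required lower bound on $m_\ell/m_n$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:key}}

\begin{proof}
For $T\subseteq[n]$, let $F(T)=f-\E_{[n]\setminus T}f$. This is a vector in $L^2$ with $\|F(T)\|^2=m_{|T|}$. We compute the derivatives of $F$ and then apply Fact~\ref{f:fourier}.

Fix $T$ with $|T|=N$, and let $S=[n]\setminus T$. For $i\in T$,
\[
\partial_iF(T)=\E_{S+i}f-\E_Sf=:u_i,\qquad\|u_i\|^2=\Delta_N .
\]
For distinct $i,i'\in T$ we have $\partial_i\partial_{i'}F(T)=u_i+u_{i'}-w$, where $w=\E_{S+i+i'}f-\E_Sf$. Here $\|w\|^2=\Delta_N+\Delta_{N-1}$ and $\langle w,u_i\rangle=\langle w,u_{i'}\rangle=\Delta_N$. By Fact~\ref{f:garland},
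\[
\|\partial_i\partial_{i'}F(T)\|^2=2\langle u_i,u_{i'}\rangle-(\Delta_N-\Delta_{N-1})\le2\gamma_{n-N}\Delta_N-(\Delta_N-\Delta_{N-1}).
\]
Fact~\ref{f:fourier} and \eqref{eq:derivatives} now give
\begin{align*}
\sum_rW_r&=m(p),\qquad\qquad\sum_rrW_r=q\,p\,m'(p),\\
\sum_rr(r-1)W_r&\le q^2\Big(2\,\E[N(N-1)\gamma_{n-N}\Delta_N]-p^2m''(p)\Big).
\end{align*}
Every integer $r$ satisfies
\[
r(r-1)-2\ell r+\ell(\ell+1)=(r-\ell)(r-\ell-1)\ge0 .
\]
Multiplying by $W_r\ge0$ and summing over $r$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}}\label{ss:profile}

Applying Lemma~\ref{lem:ALstep} repeatedly gives $\gap(\DU_n)\ge\frac kn\cdot\frac{\Gamma_{n-1}}{\Gamma_{k-1}}\cdot\gap(\DU_k)$. So it suffices to prove that $\gap(\DU_k)\ge1/(k+B_k^2)$. The gain comes from symmetrizing over the $n-k$ coordinates that the walk $\DU_k$ does not use.

Let $h:X(k)\to\R$ have mean zero and norm one, and let $\mathcal E=\|h_{[k]}-\E_{[k-1]}h_{[k]}\|^2$. Let $\Sym_j$ be the orthogonal projection that averages over all permutations of the coordinates $j+1,\dots,n$. Define
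\[
\psi_j=\Sym_jh_{[k]}\quad\text{and}\quad r_j=\psi_j-\E_{[j]}h_{[k]}\quad(0\le j\le k),\qquad\quad d_j=\psi_j-\psi_{j-1}\quad(1\le j\le k).
\]
Thus $\psi_j$ is the average of $h_A$ over the $k$-sets $A\supseteq[j]$. We need two estimates.

\begin{lemma}\label{lem:increments}
For $1\le j\le k$, we have $\|d_j\|^2\le\mathcal E$.
\end{lemma}

\begin{lemma}\label{lem:rotation}
For $1\le j\le k-1$, we have $\sqrt{1-c_j}\,\|r_{j-1}\|\le\|r_j\|+\sqrt{c_j}\,\|d_j\|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:profile} from Lemmas~\ref{lem:increments} and~\ref{lem:rotation}]
Dividing the inequality of Lemma~\ref{lem:rotation} by $\sqrt{\Lambda_j}$ and using Lemma~\ref{lem:increments},
\[
\frac{\|r_{j-1}\|}{\sqrt{\Lambda_{j-1}}}\le\frac{\|r_j\|}{\sqrt{\Lambda_j}}+\sqrt{\frac{c_j}{\Lambda_j}}\,\sqrt{\mathcal E}.
\]
The vector $r_{k-1}=\Sym_{k-1}(h_{[k]}-\E_{[k-1]}h_{[k]})$ has norm at most $\sqrt{\mathcal E}$. Also $r_0=\psi_0$ and $\Lambda_0=1$. Summing over $j$ therefore gives $\|\psi_0\|\le B_k\sqrt{\mathcal E}$. The projections $\Sym_j$ are nested, so $h_{[k]}=\psi_0+d_1+\dots+d_k$ is an orthogonal decomposition. Hence $1\le(B_k^2+k)\,\mathcal E$.
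\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:increments}}

\begin{proof}
For $k\le i\le n$, let $v_i=h_{[k-1]+i}-\E_{[k-1]}h_{[k]}$. These $n-k+1$ vectors have squared norm $\mathcal E$ and a common pairwise inner product. That inner product is at least $-\mathcal E/(n-k)$, because $\|\sum_iv_i\|^2\ge0$. By exchangeability, any two $k$-sets $A,A'$ with $|A\cap A'|=k-1$ therefore satisfy
\[
\tfrac12\|h_A-h_{A'}\|^2\le\frac{n-k+1}{n-k}\,\mathcal E .
\]
Let $\pi_i$ swap the coordinates $j$ and $i$, and put $N=n-j+1$. Then $\psi_{j-1}=\frac1N\sum_{i=j}^n\pi_i\psi_j$, and so
\[
\|d_j\|^2=\langle\psi_j,\psi_j-\psi_{j-1}\rangle=\frac1N\sum_{i=j}^n\tfrac12\|\psi_j-\pi_i\psi_j\|^2 .
\]
By convexity, this is at most the average over $A\supseteq[j]$ of $\frac1N\sum_{i=j}^n\frac12\|h_A-\pi_ih_A\|^2$. Only the $n-k$ indices $i\notin A$ contribute to that sum. Hence $\|d_j\|^2\le\frac{n-k+1}{N}\mathcal E\le\mathcal E$.
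\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:rotation}}

\begin{proof}
For a vector $v$, write $v'=\Sym_{j-1}v$ and $v''=v-v'$. Let $u=\E_{[j]}h_{[k]}-\E_{[j-1]}h_{[k]}$. Since $c_j=\frac{1+(n-j)\bar\gamma_{j-1}}{n-j+1}$, Fact~\ref{f:garland} with $S=[j-1]$ gives $\|u'\|^2\le c_j\|u\|^2$. Equivalently, $\sqrt{1-c_j}\,\|u'\|\le\sqrt{c_j}\,\|u''\|$.

We have $r_j=r_{j-1}+d_j-u$, with $r_{j-1}'=r_{j-1}$ and $d_j'=0$. It follows that $r_{j-1}=r_j'+u'$ and $u''=d_j-r_j''$. Therefore
\[
\sqrt{1-c_j}\,\|r_{j-1}\|\le\sqrt{1-c_j}\,\|r_j'\|+\sqrt{c_j}\,\|r_j''\|+\sqrt{c_j}\,\|d_j\|\le\|r_j\|+\sqrt{c_j}\,\|d_j\|,
\]
where the last step is Cauchy-Schwarz.
\end{proof}

\section{Complexes with Small Spectral Gap}\label{sec:examples}

In this section we complete the proof of Theorem~\ref{t:uniform} and prove Theorem~\ref{t:lower}. All examples are partite, and we describe them as in Section~\ref{ss:partite}.

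\subsection{Local Spectral Expanders}

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
The lower bound is Corollary~\ref{cor:uniform}. For $\gamma=0$, the upper bound is attained by independent uniform bits. For $\gamma>0$, let $\zeta$ be a uniform sign. Independently for each $i$, let $\xi_i=\zeta$ with probability $\gamma$, and let $\xi_i=0$ otherwise.

If a fixed coordinate is non-zero, then $\zeta$ is known and the remaining coordinates are independent. If all fixed coordinates are zero, the remaining coordinates follow the same model. In that case every function $u$ satisfies
\[
\Var\big(\E[u(\xi_i)\mid\zeta]\big)=\gamma^2\Big(\frac{u(1)-u(-1)}2\Big)^2\le\gamma\Var\big(u(\xi_i)\big).
\]
The coordinates are independent given $\zeta$, so $\Cov(u_i,u_{i'})\le\gamma\sqrt{\Var(u_i)\Var(u_{i'})}$. This implies \eqref{eq:local}, and the complex is a $\gamma$-local-spectral expander.

Now take $f=\zeta\cdot\mathbf 1[\xi\ne0]$, which is a function of $\xi$. By \eqref{eq:glauber} and $(1-\gamma)^n\le\frac1{1+n\gamma}$,
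\[
\gap(\DU_n)\le\frac{\gamma(1-\gamma)^{n-1}}{1-(1-\gamma)^n}\le\Big(\gamma+\frac1n\Big)(1-\gamma)^{n-1}.\qedhere
\]
\end{proof}

\subsection{Spectrally Independent Complexes}

It is convenient to allow information that becomes visible only when a whole set of coordinates is fixed. A \emph{system} is a family of random variables $Y=(Y_U)_{U\in\mathcal U}$ indexed by non-empty subsets of $[n]$. Fixing a set $S$ reveals $Y^S=(Y_U)_{U\subseteq S}$. Fixing one more coordinate $i\notin S$ then reveals
\[
y_i=(Y_U:\ i\in U\subseteq S+i).
\]
Let $\gamma_j(Y)$ be the supremum, over $|S|=j$ and over the values of $Y^S$, of the local eigenvalue of $(y_i)_{i\notin S}$ given $Y^S$. For a non-constant function $f$ of $Y$, let
\[
\mathcal R_Y(f)=\frac{\frac1n\sum_i\E\Var(f\mid Y^{[n]\setminus\{i\}})}{\Var(f)}.
\]
A system is \emph{Gaussian} if each $Y_U$ is a real vector and $Y$ is a centered Gaussian vector with invertible covariance matrix. It is \emph{finite} if $Y$ takes finitely many values.

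\subsubsection{Proof of Theorem~\ref{t:lower}}

The construction has three steps. We build a Gaussian system, make it finite, and convert it into a complex.

\begin{lemma}\label{lem:gaussian}
Let $\eta>0$ be a non-integer, let $\theta>0$, and let $\ell<\alpha<\alpha_-(\eta)$. For all large $n$, there are a Gaussian system $Y$ and a linear function $f$ such that $\gamma_j(Y)<\min\{\theta,\frac{\eta}{n-j-1}\}$ for all $j$, and $\mathcal R_Y(f)=O_{\eta,\theta,\alpha}(n^{-\alpha})$.
\end{lemma}

\begin{lemma}\label{lem:finite}
Let $Y$ be a Gaussian system, let $f\ne0$ be linear, and let $\varepsilon>0$. There is a finite system $\hat Y$ with $\gamma_j(\hat Y)\le\gamma_j(Y)+\varepsilon$ for all $j$, and $\mathcal R_{\hat Y}(f)\le\mathcal R_Y(f)+\varepsilon$.
\end{lemma}

\begin{lemma}\label{lem:sharing}
Let $Y$ be a finite system and let $\varepsilon>0$. There is a finite $n$-partite complex with $\gamma_j\le\gamma_j(Y)+\varepsilon$ for all $j$, and $\gap(\DU_n)\le\mathcal R_Y(f)$ for every non-constant $f$.
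\end{lemma}

For non-integer $\eta$ and large $n$, Theorem~\ref{t:lower} follows by applying the three lemmas in turn, with $\varepsilon$ small enough in terms of $n$. We may assume $\alpha>\ell$, since $\alpha_-(\eta)>\ell$ and a larger $\alpha$ gives a stronger statement. For bounded $n$, use a product measure and enlarge $K$. For integer $\eta\ge1$, apply the result to a slightly smaller $\eta'$, noting that $\alpha_-(\eta')\to1+\eta$ as $\eta'\uparrow\eta$.

\subsubsection{Proof of Lemma~\ref{lem:gaussian}}

Put $C=1+\eta$ and $\beta=\alpha-\ell\in(0,1)$. By continuity, we can fix $C'\in(\ell,C)$ with $\alpha<\alpha_-(C'-1)$. Define
\[
Q(\rho)=C'\rho-(\rho-\ell)(\ell+1-\rho)=\rho^2-(2\ell+1-C')\rho+\ell(\ell+1).
\]
The discriminant is negative, so $Q>0$ on $\R$. The triangle enters through the following integral.

\begin{claim}\label{c:triangle}
If $\rho-\ell$ has the $\mathrm{Beta}(\beta,1-\beta)$ distribution, then $\E[\rho^2/Q(\rho)]<1$.
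\end{claim}
\begin{proof}
Write $Q(\rho)=|\rho-\mu|^2$ with $\operatorname{Im}\mu>0$. Partial fractions and Euler's beta integral give
\[
\E\frac{\rho^2}{Q(\rho)}-1=\frac1{\operatorname{Im}\mu}\operatorname{Im}\Big(\mu^2\,\E\frac1{\rho-\mu}\Big),
\qquad
\E\frac1{\rho-\mu}=(\ell-\mu)^{\beta-1}(\ell+1-\mu)^{-\beta},
\]
with principal branches. Evaluating $Q$ at $0$, $\ell$ and $\ell+1$ gives
\[
|\mu|^2=\ell(\ell+1),\qquad|\ell-\mu|^2=C'\ell,\qquad|\ell+1-\mu|^2=C'(\ell+1).
\]
So the triangles with vertices $(0,\ell,\mu)$ and $(0,\ell+1,\mu)$ are both similar to the triangle with sides $\sqrt\ell,\sqrt{C'},\sqrt{\ell+1}$. Call its angles $\phi_1<\phi_2<\phi_3\le\frac\pi2$. Then $\arg\mu=\phi_2$, $\arg(\ell-\mu)=-\phi_3$ and $\arg(\ell+1-\mu)=-\phi_1$. Hence $\mu^2\,\E\frac1{\rho-\mu}$ has argument
\[
2\phi_2+(1-\beta)\phi_3+\beta\phi_1=\pi+(\phi_2-\phi_1)-\beta(\phi_3-\phi_1).
\]
This lies in $(\pi,2\pi)$ by the choice of $C'$, so the imaginary part is negative.
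\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gaussian}]
Let $N_0$ be an integer that is sufficiently large in terms of $\eta$, $\theta$ and $C'$, and does not depend on $n$. In particular we require $N_0\ge2\ell+2$ and $C(1-\frac{\ell+1}{N_0})\ge C'$. We work with the index set $[n+N_0]$, whose last $N_0$ elements are never fixed.

\medskip\noindent\textbf{Parameters.}
Given finitely many numbers $t>0$ with weights $\omega_t>0$, define for $N_0\le N\le n+N_0$
\[
M_t(N)=\frac{\binom N\ell+t\binom N{\ell+1}}{\omega_t},\qquad
\rho_t(N)=\ell+\frac{t\binom N{\ell+1}}{\binom N\ell+t\binom N{\ell+1}},\qquad
\sigma(N)=\sum_t\frac1{M_t(N)}.
\]
Suppose for a moment that the weights are replaced by the measure $t^{\beta-1}dt$ on $(0,\infty)$. Substituting $s=t\frac{N-\ell}{\ell+1}$ shows that $\sigma(N)$ becomes $\frac{\pi}{\sin\pi\beta}\binom N\ell^{-1}\big(\frac{\ell+1}{N-\ell}\big)^\beta$. It also shows that, under the probability weights $1/(\sigma M_t)$, the variable $\rho_t-\ell=\frac s{1+s}$ has the $\mathrm{Beta}(\beta,1-\beta)$ distribution for every $N$. There are only finitely many values of $N$. So by Claim~\ref{c:triangle}, a fine enough Riemann sum gives finitely many pairs $(t,\omega_t)$ such that
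\begin{equation}\label{eq:parameters}
\frac1{\sigma}\sum_t\frac{\rho_t^2}{M_t\,Q(\rho_t)}\le1\qquad\text{and}\qquad\frac1{\sigma(N)}=\Theta(N^\alpha)
\end{equation}
for all $N_0\le N\le n+N_0$. The implied constants depend only on $\ell$ and $\beta$.

\medskip\noindent\textbf{The system.}
For each $t$ and each $R\subseteq[n+N_0]$ of size $\ell$ or $\ell+1$, take an independent centered Gaussian $g^t_R$. Its variance is $1/\omega_t$ if $|R|=\ell$, and $t/\omega_t$ if $|R|=\ell+1$. Now condition on the totals $Z_t=\sum_Rg^t_R$ being equal for all $t$, and call their common value $Z$. For $U\subseteq[n]$ with $1\le|U|\le\ell+1$, define
\[
Y_U=(Y^t_U)_t,\qquad Y^t_U=\sum_{R\supseteq U}g^t_R .
\]
To see that the covariance matrix is invertible, suppose that $\sum_{t,U}b^t_UY^t_U$ has variance zero. Then it is a linear combination of the differences $Z_t-Z_{t'}$. So the coefficient of $g^t_R$, which is $\sum_{\emptyset\ne U\subseteq R\cap[n]}b^t_U$, does not depend on $R$. This coefficient vanishes when $R\cap[n]=\emptyset$, and $R\cap[n]$ can be any subset of $[n]$ of size at most $\ell+1$. Induction on $|U|$ gives $b=0$.

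\medskip\noindent\textbf{Conditioning.}
Fix $S\subseteq[n]$. Let $T=[n+N_0]\setminus S$ and $N=|T|$. For $V\subseteq S$ and $i\in T$, put
\[
G^t_V=\sum_{R:\,R\cap S=V}g^t_R,\qquad G^t_{V,i}=\sum_{R:\,R\cap S=V,\ i\in R}g^t_R .
\]
By M\"obius inversion, $Y^S$ is linearly equivalent to $(G^t_V)_{t,\,V\ne\emptyset}$, and $y_i$ is linearly equivalent to $(G^t_{V,i})_{t,V}$. We use the latter to define $y_i$ for all $i\in T$.

Given $Y^S$, the variables $g^t_R$ therefore split into independent blocks according to $V=R\cap S$. For each $t$ and each $V\ne\emptyset$ there is one block, conditioned on its sum $G^t_V$. The variables with $V=\emptyset$ form one further block, conditioned on the differences $G^t_\emptyset-G^{t'}_\emptyset$. Before conditioning, the $G^t_\emptyset$ are independent with variances $M_t$. After conditioning, each of them equals $Z$ plus a constant, and
\begin{equation}\label{eq:posterior}
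\Var(Z\mid Y^S)=1/\sigma(N).
\end{equation}

\medskip\noindent\textbf{Linear functions on links.}
We claim that, given $Y^S$, every linear function $w$ satisfies
\begin{equation}\label{eq:linear}
\Var\Big(\sum_{i\in T}w(y_i)\Big)\le C\sum_{i\in T}\Var\big(w(y_i)\big).
\end{equation}
Both sides are sums over the blocks, so we treat each block separately.

Consider a block with $V\ne\emptyset$. Each $R$ in it has $|R\cap T|\le\ell$. So before conditioning, $\Var(\sum_iG^t_{V,i})\le\ell\sum_i\Var(G^t_{V,i})$. By symmetry, conditioning on $G^t_V$ subtracts the same number $c\ge0$ from every entry of the covariance matrix of $(G^t_{V,i})_{i\in T}$. The left side drops by $N^2c$ and the right side by $\ell Nc\le N^2c$, so the inequality persists. As $\ell\le C$, this gives \eqref{eq:linear} for the block.

Now consider the block $V=\emptyset$, and let $w(y_i)=\sum_tb_tG^t_{\emptyset,i}$. Before conditioning, $\Var(G^t_{\emptyset,i})=\Cov(G^t_{\emptyset,i},G^t_\emptyset)=\rho_tM_t/N$. So the variables $\tilde G^t_i=G^t_{\emptyset,i}-\frac{\rho_t}NG^t_\emptyset$ are independent of all the $G^{t'}_\emptyset$, and the conditioning does not affect them. They are independent for different $t$, and they satisfy
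\[
\sum_i\Var(\tilde G^t_i)=M_t\rho_t\Big(1-\frac{\rho_t}N\Big),\qquad
\Var\Big(\sum_i\tilde G^t_i\Big)=M_t(\rho_t-\ell)(\ell+1-\rho_t).
\]
The second formula holds because $\sum_i\tilde G^t_i=\sum_{R\subseteq T}(|R|-\rho_t)g^t_R$. By the first formula, the right side of \eqref{eq:linear} is at least $C'\sum_tb_t^2M_t\rho_t$. By the second formula and \eqref{eq:posterior}, the left side equals
\[
\sum_tb_t^2M_t(\rho_t-\ell)(\ell+1-\rho_t)+\frac1\sigma\Big(\sum_tb_t\rho_t\Big)^2 .
\]
So it suffices to show that $\frac1\sigma(\sum_tb_t\rho_t)^2\le\sum_tb_t^2M_tQ(\rho_t)$. This follows from Cauchy-Schwarz and \eqref{eq:parameters}.

\medskip\noindent\textbf{All functions on links.}
Let $|S|=j\le n-2$. Given $Y^S$, the vectors $(y_i)_{i\in T}$ are exchangeable and Gaussian, so their cross-covariance matrix is symmetric. After a common affine change of variables, each $y_i$ is standard and $\E[y_iy_{i'}^\top]=\mathrm{diag}(a_s)$ for $i\ne i'$. By \eqref{eq:linear}, $0\le1+(N-1)a_s\le C$. That is,
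\[
a_s\in I:=\Big[-\frac1{N-1},\ \frac\eta{N-1}\Big].
\]
For large $N_0$, every non-empty product of numbers in $I$ lies in $I$. Expand functions $u_i$, for $i\in[n]\setminus S$, in the Hermite basis with coefficients $\hat u_{i,k}$. By Fact~\ref{f:mehler},
\[
\sum_{i\ne i'}\Cov(u_i,u_{i'})=\sum_{k\ne0}\Big(\prod_sa_s^{k_s}\Big)\Big[\Big(\sum_i\hat u_{i,k}\Big)^2-\sum_i\hat u_{i,k}^2\Big].
\]
The bracket lies between $-\sum_i\hat u_{i,k}^2$ and $(n-j-1)\sum_i\hat u_{i,k}^2$. Since $N=n-j+N_0$ and $N_0$ is large,
\[
\gamma_j(Y)\le\max\Big\{\frac\eta{N-1},\ \frac1{(N-1)(n-j-1)}\Big\}<\min\Big\{\theta,\ \frac\eta{n-j-1}\Big\}.
\]

\medskip\noindent\textbf{The test function.}
Let $f=\E[Z\mid Y]$, which is linear in $Y$. By \eqref{eq:posterior}, the law of total variance and \eqref{eq:parameters}, for large $n$ we have
\[
\mathcal R_Y(f)=\frac{1/\sigma(N_0+1)-1/\sigma(N_0)}{1/\sigma(n+N_0)-1/\sigma(N_0)}=O(n^{-\alpha}).\qedhere
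\]
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:finite}}

Every link has to be controlled, including links of very small probability. Truncating to a ball could distort the links near its boundary. We therefore truncate to a region in which every conditional distribution keeps almost all of its mass.

\begin{proof}
Write $Y=\Sigma^{1/2}z$, where $z$ is a standard Gaussian vector in $\R^D$. Let $H_S\subseteq\R^D$ be the span of the rows of $\Sigma^{1/2}$ that belong to $Y^S$, and let $P_S$ be the orthogonal projection onto $H_S$. Then $Y^S$ and $P_Sz$ determine each other. The rows are linearly independent, so $H_W\cap H_S=H_{W\cap S}$ for all $W,S\subseteq[n]$. Hence there is $\kappa\in[0,1)$ such that
\[
\|(P_W-P_{W\cap S})(P_S-P_{W\cap S})\|\le\kappa\qquad\text{for all }W,S .
\]
Put $\delta=(1-\kappa^2)/2$, and let $L\to\infty$ with everything else fixed. Call a value of $Y^S$ \emph{good} if
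\[
\|P_Wz\|^2\le L^2(1-\delta^{|W|})\qquad\text{for all }W\subseteq S .
\]
Suppose that $Y^S$ is good and $W\not\subseteq S$. The decomposition $P_WP_Sz=P_{W\cap S}z+(P_W-P_{W\cap S})(P_S-P_{W\cap S})z$ is orthogonal, and $|W\cap S|\le|W|-1$. Thus
\[
\|P_WP_Sz\|^2\le(1-\kappa^2)\|P_{W\cap S}z\|^2+\kappa^2\|P_Sz\|^2\le L^2(1-2\delta^{|W|}).
\]
Since $\sqrt{1-\delta^{|W|}}-\sqrt{1-2\delta^{|W|}}\ge\delta^n/2$, the triangle inequality gives
\begin{equation}\label{eq:room}
Y^S\text{ is good and }\|z-P_Sz\|\le\delta^nL/2\quad\Longrightarrow\quad Y=Y^{[n]}\text{ is good}.
\end{equation}

Let $\hat Y$ be supported on the good points of the grid $L^{-2}\mathbb Z^D$, with probabilities proportional to the density of $Y$. This is a finite system. Let $\varphi_S$ be the density of $Y^S$, and let $D_S$ be its dimension. Uniformly over $S$ and over good grid values $v$ of $Y^S$,
\begin{equation}\label{eq:marginal}
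\Pr[\hat Y^S=v]=(1+o(1))\,L^{-2D_S}\varphi_S(v).
\end{equation}
Indeed, the conditional density of the other coordinates is a translate of a fixed Gaussian density. By \eqref{eq:room}, we sum it over a set of grid points that includes all those within distance $\Omega(L)$ of its center. Such Riemann sums tend to $1$ uniformly in the center. The case $S=\emptyset$ handles the normalizing constant. Values of $\hat Y^S$ that are not good have probability zero.

Fix $S$, a good grid value $v$, and distinct $i,i'\notin S$. Let $\hat P$ be the law of $(y_i,y_{i'})$ given $\hat Y^S=v$. Let $\tilde P$ be the Gaussian law of $(y_i,y_{i'})$ given $Y^S=v$, rounded to the nearest grid point. Good values have norm $O(L)$. There the logarithms of all the Gaussian densities involved have gradient $O(L)$, so these densities vary by a factor $1+o(1)$ over a grid cell. We obtain two estimates, both uniform in $v$.
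\begin{enumerate}
\item Each marginal of $\hat P$ agrees, on its support, with the corresponding marginal of $\tilde P$ up to a factor $1+o(1)$. This is \eqref{eq:marginal} for $S$, $S+i$ and $S+i'$.
\item $\hat P\le(1+o(1))\tilde P$ pointwise. To see this, sum the density over all grid values of the remaining coordinates, good or not, and divide by \eqref{eq:marginal}.
\end{enumerate}
So, on the product of the two supports, $(1+o(1))\tilde P-\hat P$ is a non-negative measure whose marginals are at most $o(1)$ times those of $\hat P$.

Let $u_i,u_{i'}$ have mean zero under $\hat P$, and extend them by zero outside the supports. With norms taken under $\hat P$, Cauchy-Schwarz gives
\[
\big|\E_{\hat P}[u_iu_{i'}]-\E_{\tilde P}[u_iu_{i'}]\big|\le o(1)\|u_i\|\|u_{i'}\|,\qquad
\big|\E_{\tilde P}u_i\big|\le o(1)\|u_i\|,\qquad
\E_{\tilde P}u_i^2=(1+o(1))\|u_i\|^2 .
\]
Apply \eqref{eq:local} in the Gaussian system to the functions $u_i$ composed with rounding. This yields $\gamma_j(\hat Y)\le\gamma_j(Y)+o(1)$.

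Finally, let $f_i=\E[f\mid Y^{[n]\setminus\{i\}}]$, which is linear. The numerator of $\mathcal R_{\hat Y}(f)$ is at most $\frac1n\sum_i\E(f(\hat Y)-f_i(\hat Y))^2$. The first and second moments of $\hat Y$ converge to those of $Y$, so $\mathcal R_{\hat Y}(f)\le\mathcal R_Y(f)+o(1)$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:sharing}}

\begin{proof}
Let $q\ge\varepsilon^{-2}$ be a prime, large enough that the values of each $Y_U$ can be identified with distinct elements of $\F_q$. Given $Y$, and independently for each $U$, choose \emph{shares} $s_{U,i}=(a_i,b_i)\in\F_q^2$ for $i\in U$, uniformly subject to
\[
\sum_{i\in U}a_i+\sum_{i<i'\text{ in }U}b_ib_{i'}=Y_U .
\]
The shares have three properties.
\begin{enumerate}
\item Together they determine $Y_U$.
\item Any proper subset of them is uniformly distributed, whatever the value of $Y_U$.
\item Given $Y_U$ and all shares except two, functions of the two remaining shares have correlation at most $q^{-1/2}$.
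\end{enumerate}
The first is clear, and the second holds because a missing $a_i$ can absorb the constraint. For the third, an affine relabelling of each of the two shares turns the constraint into $a+a'+bb'=0$. This defines a $q$-regular bipartite graph. Two distinct left vertices have one common neighbor if their $b$-coordinates differ, and none otherwise. So the biadjacency matrix $M$ satisfies $MM^\top\preceq qI+\mathbf 1\mathbf 1^\top$, and its second singular value is at most $\sqrt q$.

Let $\xi_i=(s_{U,i})_{U\ni i}$, and take the partite complex of $(\xi_1,\dots,\xi_n)$. By the first two properties, $\xi_S$ determines $Y^S$, and the law of $Y$ given $\xi_S$ is its law given $Y^S$. In particular, any function $f$ of $Y$ is a function of $\xi$, and its quotient in \eqref{eq:glauber} equals $\mathcal R_Y(f)$.

It remains to bound the links. Condition on $\xi_S$, and let $u_i$ be a function of $\xi_i$ for each $i\notin S$. By the second property, $\bar u_i=\E[u_i\mid Y]$ depends only on $y_i$. Given $Y$ as well, the shares of different sets $U$ are independent. Maximal correlation tensorizes \cite{Wit75}: for independent pairs of random variables, the maximal correlation between the two resulting tuples is the largest maximal correlation of a single pair. So by the second and third properties, $u_i$ and $u_{i'}$ have correlation at most $q^{-1/2}\le\varepsilon$ given $Y$. The law of total covariance gives
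\[
\Cov(u_i,u_{i'})\le\Cov(\bar u_i,\bar u_{i'})+\varepsilon\sqrt{\Var(u_i)\Var(u_{i'})}.
\]
Sum over $i\ne i'$, apply \eqref{eq:local} to the functions $\bar u_i$, and use $\Var(\bar u_i)\le\Var(u_i)$. This shows that the local eigenvalue of $(\xi_i)_{i\notin S}$ is at most $\gamma_{|S|}(Y)+\varepsilon$.
\end{proof}

\end{document}
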